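\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{as}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Tb}{\mathbin{T_\beta}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}

\title[General self-similarity in dimension two]{A short proof of the Lamperti type representation for general self-similar Markov processes in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

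\begin{document}

\begin{abstract}
Lamperti's theorem expresses a positive self-similar Markov process through a L\'evy process and a time change. V\'echambre extended it to planar Markov processes whose self-similarity is given by an arbitrary smooth family of space transformations. Under a support condition and a discreteness condition, such a process is, up to a diffeomorphism and a time change, of the form $(\xi,\int_0^\cdot e^{\beta\xi(s-)}d\eta(s))$ with $(\xi,\eta)$ a L\'evy process. We give a short and self-contained proof of this theorem and of its converse, under the original hypotheses. One bounded martingale replaces the truncation of jumps, the moment estimates and the centering of the original proof. One product of two flows replaces the integration of differential forms, and covers the commutative and non-commutative cases together.
\end{abstract}

\maketitle

\section{Introduction}

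Let $E$ be a locally compact separable metric space and $E_\Delta=E\cup\{\Delta\}$ its one-point compactification. Homeomorphisms of $E$ are extended to $E_\Delta$ by fixing $\Delta$. For a Markov process $X$ on $E$, the process issued from $y$ is written $X_y$ and its law $P_y$. We keep the conventions of \cite{V}. Paths are c\`adl\`ag in $E_\Delta$, and the strong Markov property refers to the right-continuous natural filtration. The life-time $\zeta(X_y)$ is the supremum of the exit times from compact subsets of $E$. When it is finite, $X_y(t)\to\Delta$ as $t\uparrow\zeta(X_y)$, and the process stays at $\Delta$ from then on.

Lamperti \cite{Lam} proved that a Markov process on $(0,\infty)$ with the scaling property becomes the exponential of a L\'evy process after a time change. Versions of this result are known for real-valued processes \cite{CPR} and for processes on locally compact groups \cite{Chy}. Transitive groups of symmetries up to time change were studied by Liao \cite{Liao}. V\'echambre \cite{V} considered a self-similarity property in which no group is given in advance, and his main result describes the planar processes that have it. Our purpose is to prove that result in a simpler way.

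\subsection{General self-similarity properties}

The following notions come from \cite{V}.

\begin{defi}\label{def}
A strong Markov process $X$ on $E$ has the \emph{general self-similarity} property, with reference point $y_0\in E$, if there are homeomorphisms $f_y$ of $E$ and numbers $c_y>0$ such that
\begin{equation}\label{ss}
(X_y(t),\ t\ge0)\overset{\mathcal L}{=}\big(f_y(X_{y_0}(c_yt)),\ t\ge0\big)\qquad\text{for all }y\in E,
\end{equation}
the maps $(y,x)\mapsto f_y(x)$, $(y,x)\mapsto f_y^{-1}(x)$ and $y\mapsto c_y$ being continuous. The pairs $(f_y,c_y)$ are called \emph{invariance components}. They are \emph{$\C^k$ invariance components} if $E$ is a $\C^k$ manifold and these three maps are $\C^k$.
\end{defi}

Taking $t=0$ in \eqref{ss} gives $f_y(y_0)=y$. Let $\Supp(X_y)$ be the closure in $E$ of the union of the supports of the variables $X_y(t)$. It is the smallest closed set $F\subset E$ such that $X_y(t)\in F\cup\{\Delta\}$ a.s.\ for every $t$. Two non-degeneracy conditions are considered.

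\begin{as}\label{as1}
$\Supp(X_{y_0})=E$.
\end{as}

\begin{as}\label{as2}
Some $y\in E$ is an interior point of $\Supp(X_y)$.
\end{as}

Finally, $\Sym(X_{y_0})$ is the group of homeomorphisms $h$ of $E$ such that $h(X_{y_0})$ has law $P_{y_0}$. It carries the topology of uniform convergence on compact sets.

\subsection{Main result}

For $\beta\in\R$, define a group law on $\R^2$, with neutral element $(0,0)$, by
\[
(a,b)\Tb(a',b'):=(a+a',\ b+e^{\beta a}b').
\]

\begin{theo}[{V\'echambre \cite[Theorem 1.6]{V}}]\label{main}
Let $\D\subset\R^2$ be an open simply connected domain.

\smallskip
\noindent{\rm(i)} Let $k\ge2$ and let $X$ satisfy Definition \ref{def} on $\D$, with reference point $y_0$ and $\C^k$ invariance components. Suppose that Assumption \ref{as1} or Assumption \ref{as2} holds and that $\Sym(X_{y_0})$ is discrete. Then there are a $\C^k$-diffeomorphism $\psi:\R^2\to\D$, a L\'evy process $(\xi,\eta)$ on $\R^2$ and $\alpha,\beta\in\R$ such that, with $\varphi(t):=\int_0^te^{\alpha\xi(s)}ds$, we have $\zeta(X_{y_0})=\varphi(\infty)$ and
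\[
X_{y_0}(t)=\psi\Big(\xi(\varphi^{-1}(t)),\ \int_0^{\varphi^{-1}(t)}e^{\beta\xi(s-)}d\eta(s)\Big),\qquad 0\le t<\varphi(\infty).
\]

\noindent{\rm(ii)} Conversely, let $\psi:\R^2\to\D$ be a homeomorphism, $(\xi,\eta)$ a L\'evy process on $\R^2$ and $\alpha,\beta\in\R$. For $y=\psi(a,b)$, put $\varphi_y(t):=\int_0^te^{\alpha(a+\xi(s))}ds$ and
\[
X_y(t):=\psi\Big(a+\xi(\varphi_y^{-1}(t)),\ b+\int_0^{\varphi_y^{-1}(t)}e^{\beta(a+\xi(s-))}d\eta(s)\Big)
\]
for $t<\varphi_y(\infty)$, and $X_y(t):=\Delta$ otherwise. Then $\zeta(X_y)=\varphi_y(\infty)$ a.s., and $X$ satisfies Definition \ref{def} on $\D$ with reference point $\psi(0,0)$ and invariance components $f_y=\psi\big((a,b)\Tb\psi^{-1}(\cdot)\big)$, $c_y=e^{-\alpha a}$.
\end{theo}

A few more lines extend part (i) to $k=1$; see Remark \ref{k1}.

\subsection{Sketch of proof and organization of the paper}

The plan is that of \cite{V}: make the state space a group, turn $X$ into a L\'evy process on this group, identify the group, and describe its L\'evy processes. What changes is the way these steps are carried out, above all the last two, which are the longest in \cite{V}. No result of \cite{V} is used. Nor do we use the classification of Lie groups, the correspondence between Lie groups and Lie algebras, or Hunt's theorem on generators.

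\emph{In Section \ref{good}} we show that the invariance components can be chosen closed under composition. The idea of removing the time factors $c_y$ when they are not multiplicative is due to \cite{V}, where the correction is built piecewise and shown to be smooth by comparing two incommensurable subdivisions. Here it is given by the formula $(r_{t/n})^n$.

\emph{In Section \ref{groups}} we apply Lamperti's time change, as in \cite{Lam,Chy,V}. A single use of the strong Markov property shows that the new process is not killed.

\emph{In Section \ref{iso}} we construct $\psi$. In \cite[Section 4]{V}, $\psi^{-1}$ is obtained by checking that certain differential forms are closed and integrating them, separately for commutative and non-commutative groups. We take for $\psi$ the product of two one-parameter subgroups. These are the classical canonical coordinates of the second kind, and they give $\alpha$ and $\beta$ at the same time.

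\emph{In Section \ref{levy}} we describe the L\'evy processes on $(\R^2,T_\beta)$. Descriptions of this kind go back to Skorokhod \cite{Sko} and to de Haan and Karandikar \cite{dHK}; see also \cite{BL}. The difficulty is to prove that the second coordinate is a semimartingale. In \cite[Section 5]{V} one removes the large jumps, checks that the result is still a L\'evy process, bounds its moments and centers it. We use instead the classical fact that the resolvent of a bounded function, evaluated along a Markov process, is a semimartingale (see \cite{CJPS} for this circle of ideas). Our observation is that the resolvent of $(a,b)\mapsto\arctan b$ is $\C^2$ without any moment condition, and can replace $b$ as a global coordinate.

\emph{In Section \ref{proof}} we deduce Theorem \ref{main}. \emph{Section \ref{tech}} contains two elementary lemmas on continuity and supports, which do not depend on the results of the other sections.

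\section{Compatibility relation and good components}\label{good}

Let $\Omega$ be the Skorokhod space of c\`adl\`ag paths $\omega:[0,\infty)\to E_\Delta$, with shifts $\theta_t\omega:=\omega(t+\cdot)$. Let $\Gamma$ be the direct product of the group of homeomorphisms of $E$ and the multiplicative group $(0,\infty)$, and denote its neutral element by $\mathbf 1$. An element $g=(h,\lambda)$ of $\Gamma$ acts on points and on paths by
\[
g(z):=h(z),\qquad (g\omega)(t):=h(\omega(\lambda t)),
\]
and hence on laws of paths. We call $\lambda=\lambda(g)$ its \emph{speed}. With $\sigma_y:=(f_y,c_y)$, relation \eqref{ss} reads $\sigma_yP_{y_0}=P_y$. Consider the subgroup
\[
G:=\{g\in\Gamma:\ gP_z=P_{g(z)}\text{ for all }z\in E\}.
\]

In this section and the next, $E$ is a connected $\C^k$ manifold with $k\ge1$, $X$ has $\C^k$ invariance components, Assumption \ref{as1} holds, and $\Sym(X_{y_0})$ is discrete.

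\begin{lemma}\label{compat}
$\sigma_y\in G$ for every $y\in E$.
\end{lemma}

\begin{proof}
The set $F:=\{z\in E:\ \sigma_yP_z=P_{f_y(z)}\}$ is closed by Lemma \ref{cont}. Let $\omega$ have law $P_{y_0}$, so that $\sigma_y\omega$ has law $P_y$. Fix $t\geq0$ and condition the path
\[
\sigma_y(\theta_t\omega)=\theta_{t/c_y}(\sigma_y\omega)
\]
on $\omega(t)=z\in E$, or equivalently on $(\sigma_y\omega)(t/c_y)=f_y(z)$. The conditional law is $\sigma_yP_z$ by the Markov property of $\omega$, and it is $P_{f_y(z)}$ by that of $\sigma_y\omega$. So $\omega(t)\in F\cup\{\Delta\}$ a.s.\ for every $t$, whence $F\supset\Supp(X_{y_0})=E$.
\end{proof}

A family $g_p=(h_p,\lambda_p)$ in $G$, indexed by a manifold, is called $\C^k$ if $h_p(x)$, $h_p^{-1}(x)$ and $\lambda_p$ are $\C^k$ functions of $(p,x)$. This property is preserved by products, inverses and $\C^k$ changes of parameter. Discreteness enters the proof only through the next lemma.

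\begin{lemma}\label{rigid}
Let $(g_p)$ and $(g'_p)$ be $\C^k$ families in $G$, indexed by a connected manifold, with $g_p(y_0)=g'_p(y_0)$ and $\lambda(g_p)=\lambda(g'_p)$ for all $p$. If they agree for one $p$, they agree for all $p$.
\end{lemma}

\begin{proof}
The element $g_p^{-1}g'_p$ of $G$ fixes $y_0$ and has speed $1$, so it belongs to the discrete set $\Sym(X_{y_0})\times\{1\}$. It depends continuously on $p$, so it is constant.
\end{proof}

\begin{prop}\label{closed}
The $\C^k$ invariance components can be chosen so that
\begin{equation}\label{mult}
\sigma_{y_0}=\mathbf 1\qquad\text{and}\qquad\sigma_y\sigma_z=\sigma_{f_y(z)}\quad\text{for all }y,z\in E.
\end{equation}
\end{prop}

\begin{proof}
Any $\C^k$ family $(\sigma_y)$ in $G$ with $\sigma_y(y_0)=y$ is a family of $\C^k$ invariance components. Replacing $\sigma_y$ by $\sigma_y\sigma_{y_0}^{-1}$, we may thus assume $\sigma_{y_0}=\mathbf 1$. The two $\C^k$ families $\sigma_y\sigma_z$ and $\sigma_{f_y(z)}$ send $y_0$ to $f_y(z)$, and they agree at $(y_0,y_0)$. If their speeds coincide everywhere, Lemma \ref{rigid} gives \eqref{mult}.

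Otherwise, the elements $\kappa(y,z):=\sigma_{f_y(z)}^{-1}\sigma_y\sigma_z$ of $G$ fix $y_0$ and have non-constant speed. The differential of $\log\lambda(\kappa)$ is then non-zero at some point of $E\times E$. By the inverse function theorem, there is a $\C^k$ curve $p:(-\epsilon,\epsilon)\to E\times E$ along which $\log\lambda(\kappa)$ has derivative $1$. The $\C^k$ family $r_t:=\kappa(p(0))^{-1}\kappa(p(t))$ in $G$ satisfies
\begin{equation}\label{r}
r_0=\mathbf 1,\qquad r_t(y_0)=y_0,\qquad\lambda(r_t)=e^t.
\end{equation}
For each $n\ge1$, the $\C^k$ family $(r_{t/n})^n$, defined for $|t|<n\epsilon$, also satisfies \eqref{r}. By Lemma \ref{rigid} these families extend one another. Hence $(r_t)$ extends to a $\C^k$ family in $G$ satisfying \eqref{r} on all of $\R$. Now replace $\sigma_y$ by $\sigma_y\,r_{-\log c_y}$. We still have $\sigma_{y_0}=\mathbf 1$ and $\sigma_y(y_0)=y$, and all speeds are now equal to $1$, so the first case applies.
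\end{proof}

\section{Relation with groups}\label{groups}

Choose components satisfying \eqref{mult} and put $y\star z:=f_y(z)$. The map $y\mapsto\sigma_y$ is injective and carries $\star$ to the product of $G$. So $\star$ is associative with neutral element $y_0$, and each $y$ has the inverse $y^{-1}=f_y^{-1}(y_0)$. Thus \emph{$(E,\star)$ is a group with $\C^k$ operations, and $c:y\mapsto c_y$ is a $\C^k$ homomorphism into $(0,\infty)$.}

A \emph{L\'evy process} on a topological group is a c\`adl\`ag process $L$, started at the neutral element, such that for every $t$ the process $L(t)^{-1}\star L(t+\cdot)$ is a copy of $L$ independent of $(L(s),\,s\le t)$. As on $\R^d$, approximation from the right extends this property to the usual augmented filtration and to its stopping times, on the event that they are finite.

\begin{prop}\label{time}
There is a L\'evy process $L$ on $(E,\star)$ such that, with $\varphi(t):=\int_0^tds/c_{L(s)}$, we have $\zeta(X_{y_0})=\varphi(\infty)$ and $X_{y_0}=L\circ\varphi^{-1}$ on $[0,\varphi(\infty))$.
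\end{prop}

\begin{proof}
For a path $\omega$ of $X$ with life-time $\zeta$, let $A(t):=\int_0^tc_{\omega(u)}du$ for $t\le\zeta$. Let $\tau:[0,A(\zeta))\to[0,\zeta)$ be the inverse of $A$, and put $L:=\omega\circ\tau$. Since $c$ is a homomorphism, replacing $\omega$ by $\sigma_y\omega=y\star\omega(c_y\,\cdot)$ turns $A$ into $A(c_y\,\cdot)$. This leaves $A(\zeta)$ unchanged and turns $L$ into $y\star L$. Therefore
\begin{equation}\label{equiv}
(A(\zeta),L)\text{ under }P_y\text{ has the law of }(A(\zeta),y\star L)\text{ under }P_{y_0}.
\end{equation}

\emph{Absence of killing.} By \eqref{equiv}, $m:=\E_y[e^{-A(\zeta)}]$ does not depend on $y$. Let $S>0$ be the exit time from a compact neighbourhood of $y_0$. On $\{S\ge\zeta\}$ the path cannot tend to $\Delta$, so $\zeta=\infty$; as $c$ is bounded below on compact sets, $A(\zeta)=\infty$ too. The strong Markov property at $S$ thus gives
\[
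m=\E_{y_0}\big[e^{-A(S)};\ S<\zeta\big]\,m.
\]
Since $A(S)>0$, we get $m=0$. So $L$ is a.s.\ a c\`adl\`ag path in $E$ defined on $[0,\infty)$.

\emph{Increments.} Each $\tau(t)$ is a stopping time, and $L(t+\cdot)=L\circ\theta_{\tau(t)}$. By the strong Markov property and \eqref{equiv}, under $P_{y_0}$ the process $L(t)^{-1}\star L(t+\cdot)$ is a copy of $L$ independent of the past up to $\tau(t)$. Hence $L$ is a L\'evy process. Finally, the substitution $s=A(u)$ gives $\varphi(t)=\int_0^{\tau(t)}du=\tau(t)$, which proves the two remaining claims.
\end{proof}

\section{An explicit isomorphism with \texorpdfstring{$(\R^2,T_\beta)$}{the model group}}\label{iso}

\begin{prop}\label{class}
Let $k\ge2$ and let $\D\subset\R^2$ be an open simply connected domain. Let $\star$ be a group law on $\D$ with $\C^k$ operations and neutral element $y_0$, and let $c:\D\to(0,\infty)$ be a $\C^k$ homomorphism. Then there are $\alpha,\beta\in\R$ and a group isomorphism $\psi:(\R^2,T_\beta)\to(\D,\star)$ which is a $\C^k$-diffeomorphism and satisfies $c_{\psi(a,b)}=e^{-\alpha a}$.
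\end{prop}

\begin{proof}
\emph{One-parameter subgroups.} Write $f_y=y\star\cdot\,$. For $u\in\R^2$, the vector field $V_u(y):=Df_y(y_0)u$ is $\C^{k-1}$, so it has unique local integral curves, and they are $\C^k$. By the chain rule $V_u(y\star z)=Df_y(z)V_u(z)$, so left translates of integral curves are integral curves. The time of existence is therefore uniform in the starting point. It follows that the integral curve $\gamma_u$ issued from $y_0$ is defined on $\R$ and satisfies $\gamma_u(s+t)=\gamma_u(s)\star\gamma_u(t)$. Conversely, a $\C^1$ homomorphism $\R\to\D$ with initial velocity $u$ is an integral curve of $V_u$, so it equals $\gamma_u$.

\emph{Choice of a basis.} Let $\Ad(y)$ be the differential at $y_0$ of $x\mapsto y\star x\star y^{-1}$. Then $\Ad:\D\to GL_2(\R)$ is a $\C^{1}$ homomorphism. Define the bilinear map $[u,w]:=(D\!\Ad(y_0)u)\,w$ and the linear form $\chi:=Dc(y_0)$. A one-parameter group of matrices, or of positive numbers, is the exponential of its generator, so
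\begin{equation}\label{exp}
\Ad(\gamma_u(t))=\exp(t[u,\cdot\,]),\qquad c_{\gamma_u(t)}=e^{t\chi(u)}.
\end{equation}
Since $\gamma_u(t)$ commutes with $\gamma_u(s)$, we have $\Ad(\gamma_u(t))u=u$, and so $[u,u]=0$. All brackets are thus multiples of $[e_1,e_2]$, where $(e_1,e_2)$ is the canonical basis. Since $c$ is invariant under conjugation, $\chi\circ\Ad(y)=\chi$, and so $\chi$ vanishes on brackets. We can therefore choose $v\ne0$ with $\chi(v)=0$ and $[e_1,e_2]\in\R v$. Complete it to a basis $(u,v)$, and define $\alpha,\beta$ by $\chi(u)=-\alpha$ and $[u,v]=\beta v$.

\emph{The map $\psi$.} By \eqref{exp}, $\Ad(\gamma_u(a))v=e^{\beta a}v$. Hence
\[
\gamma_u(a)\star\gamma_v(b)\star\gamma_u(a)^{-1}=\gamma_v(e^{\beta a}b),
\]
because both sides are homomorphisms in $b$ with the same initial velocity. This relation says that the $\C^k$ map
\[
\psi(a,b):=\gamma_v(b)\star\gamma_u(a)
\]
is a homomorphism from $(\R^2,T_\beta)$ to $(\D,\star)$. By \eqref{exp} again, $c_{\psi(a,b)}=e^{-\alpha a}$.

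The Jacobian matrix of $\psi$ at the origin has columns $u,v$. So $\psi$ is a local $\C^k$-diffeomorphism at the origin and, by translation, everywhere. Its image is an open subgroup of the connected group $\D$, hence equal to $\D$. If $U$ is an open set on which $\psi$ is injective, then $\psi^{-1}(\psi(U))$ is the disjoint union of the translates $n\Tb U$, $n\in\ker\psi$. So $\psi$ is a covering map. As $\R^2$ is connected and $\D$ is simply connected, $\psi$ is bijective.
\end{proof}

\begin{remark}\label{k1}
The proposition, and with it Theorem \ref{main}(i), also holds for $k=1$. We used $k\ge2$ only for the existence and uniqueness of integral curves and for the differentiability of $\Ad$ at $y_0$. For $k=1$, existence is Peano's theorem. For uniqueness, let $Q(y,z):=y\star z^{-1}$. Differentiating $Q(y\star x,z\star x)=Q(y,z)$ at $x=y_0$ gives $DQ(y,z)(V_u(y),V_u(z))=0$, so $Q$ is constant along any pair of integral curves of $V_u$. Next, $t\mapsto\Ad(\gamma_u(t))$ is a continuous one-parameter group of matrices, hence smooth. So $\Ad$ is smooth in the $\C^1$ local coordinates $(a,b)\mapsto\gamma_{e_2}(b)\star\gamma_{e_1}(a)$, and it is $\C^1$ near $y_0$.
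\end{remark}

\section{L\'evy processes on \texorpdfstring{$(\R^2,T_\beta)$}{the model group}}\label{levy}

We use the following basic facts from \cite[Chapter II]{Pro}, for a filtration satisfying the usual conditions.
\begin{itemize}
\item[(S1)] Bounded c\`adl\`ag martingales, adapted continuous processes of finite variation and real L\'evy processes are semimartingales. A $\C^2$ function of finitely many semimartingales is a semimartingale (It\^o's formula).
\item[(S2)] An adapted c\`adl\`ag process is a semimartingale if there are stopping times $S_n\uparrow\infty$ such that it coincides with a semimartingale on each $[0,S_n)$.
\item[(S3)] If $H$ is adapted and c\`adl\`ag and $Z$ is a semimartingale, then $\int H(s-)\,dZ(s)$ is a semimartingale and is the limit in probability of its left-point Riemann sums. Stochastic integration is associative.
\end{itemize}

\begin{lemma}\label{semi}
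A L\'evy process $Y=(\xi,Z)$ on $(\R^2,T_\beta)$ is a semimartingale in its usual augmented filtration $(\G_t)$.
\end{lemma}

\begin{proof}
The coordinate $\xi$ is a real L\'evy process in $(\G_t)$, hence a semimartingale. Put $\rho:=\arctan$ and
\[
F(a,b):=\E\int_0^\infty e^{-s}\rho\big(b+e^{\beta a}Z(s)\big)\,ds.
\]
We have $Z(t+s)=Z(t)+e^{\beta\xi(t)}\tilde Z(s)$, with $\tilde Z$ a copy of $Z$ independent of $\G_t$. Hence
\[
\int_0^te^{-s}\rho(Z(s))\,ds+e^{-t}F(Y(t))=\E\Big[\int_0^\infty e^{-s}\rho(Z(s))\,ds\ \Big|\ \G_t\Big].
\]
Since $F$ is continuous, the left side is a bounded c\`adl\`ag martingale. By (S1), $F(Y)$ is a semimartingale.

It remains to recover $Y$ from $(\xi,F(Y))$. Write $w=e^{\beta a}Z(s)$, so that $\partial_aw=\beta w$. The first and second derivatives of $\rho(b+w)$ with respect to $(a,b)$ are linear combinations of the terms
\[
w^i\rho^{(j)}(b+w),\qquad j\in\{1,2\},\quad 0\le i\le j.
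\]
Since $|\rho^{(j)}(x)|\le C(1+|x|)^{-j-1}$, these terms are bounded uniformly for $w\in\R$ and $b$ in a bounded set. By dominated convergence, $F$ is $\C^2$ and $\partial_bF>0$. Thus $\Phi(a,b):=(a,F(a,b))$ is injective with invertible differential: it is a $\C^2$-diffeomorphism from $\R^2$ onto an open set.

Let $B_n$ be the closed ball of radius $n$ about the origin and $S_n$ the exit time of $Y$ from $B_n$, so that $S_n\uparrow\infty$. Multiplying $\Phi^{-1}$ by a cutoff function, we get a $\C^2$ map $H_n:\R^2\to\R^2$ equal to $\Phi^{-1}$ on the compact set $\Phi(B_n)$. Then $Y=H_n(\xi,F(Y))$ on $[0,S_n)$, and we conclude by (S1) and (S2).
\end{proof}

\begin{prop}\label{expfun}
The L\'evy processes on $(\R^2,T_\beta)$ are exactly the processes
\begin{equation}\label{Y}
Y(t)=\Big(\xi(t),\ \int_0^te^{\beta\xi(s-)}d\eta(s)\Big),\qquad t\geq 0,
\end{equation}
where $(\xi,\eta)$ is a L\'evy process on $(\R^2,+)$.
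\end{prop}

\begin{proof}
Given a L\'evy process $(\xi,\eta)$, put $Z:=\int_0^\cdot e^{\beta\xi(s-)}d\eta(s)$. Given instead a L\'evy process $Y=(\xi,Z)$ on $(\R^2,T_\beta)$, Lemma \ref{semi} allows us to put $\eta:=\int_0^\cdot e^{-\beta\xi(s-)}dZ(s)$, as in \cite{V}. By associativity, both formulas hold in both situations. Let $(\G_t)$ be the usual augmented filtration of the given process, fix $t$, and set
\[
(\tilde\xi,\tilde\eta):=(\xi,\eta)(t+\cdot)-(\xi,\eta)(t),\qquad\tilde Z:=e^{-\beta\xi(t)}\big(Z(t+\cdot)-Z(t)\big).
\]
Then $(\tilde\xi,\tilde Z)=Y(t)^{-1}\Tb Y(t+\cdot)$. By (S3), with $s_i=is/n$ and limits in probability,
\begin{align*}
\tilde Z(s)&=\lim_{n\to\infty}\sum_{i=0}^{n-1}e^{\beta\tilde\xi(s_i)}\big(\tilde\eta(s_{i+1})-\tilde\eta(s_i)\big),\\
\tilde\eta(s)&=\lim_{n\to\infty}\sum_{i=0}^{n-1}e^{-\beta\tilde\xi(s_i)}\big(\tilde Z(s_{i+1})-\tilde Z(s_i)\big).
\end{align*}
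So if one of the processes $(\tilde\xi,\tilde\eta)$, $(\tilde\xi,\tilde Z)$ is independent of $\G_t$ and has a law that does not depend on $t$, the same is true of the other.
\end{proof}

\section{Proof of the main theorem}\label{proof}

\subsection{The direct part}

By Lemma \ref{supp}, Assumption \ref{as1} holds. Sections \ref{good} and \ref{groups} provide a $\C^k$ group law $\star$ on $\D$, a $\C^k$ homomorphism $c$, and the L\'evy process $L$ of Proposition \ref{time}. Let $\psi,\alpha,\beta$ be given by Proposition \ref{class}. Then $Y:=\psi^{-1}(L)$ is a L\'evy process on $(\R^2,T_\beta)$, so it has the form \eqref{Y}. Since $1/c_{L(s)}=e^{\alpha\xi(s)}$, the conclusion of Proposition \ref{time} is exactly Theorem \ref{main}(i). \qed

\subsection{The converse part}

Transport $T_\beta$ by $\psi$ to a topological group law $\star$ on $\D$, with neutral element $y_0=\psi(0,0)$. With $f_y$ and $c_y$ as in the statement, $f_y=y\star\cdot$ and $c$ is a continuous homomorphism. Let $Y$ be given by \eqref{Y}. By Proposition \ref{expfun}, $L:=\psi(Y)$ is a L\'evy process on $(\D,\star)$; let $(\G_t)$ be its usual augmented filtration. The definition of $X_y$ reads
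\begin{equation}\label{build}
\varphi_y(t)=\int_0^t\frac{ds}{c_{y\star L(s)}},\qquad X_y(t)=y\star L(\varphi_y^{-1}(t))\quad\text{for }t<\varphi_y(\infty).
\end{equation}
With $\varphi:=\varphi_{y_0}$ we have $\varphi_y=\varphi/c_y$, so $X_y=f_y(X_{y_0}(c_y\,\cdot))$. This proves \eqref{ss}.

\emph{Life-time.} For $t<\varphi_y(\infty)$, the path of $X_y$ on $[0,t]$ is c\`adl\`ag in $\D$, hence relatively compact. Let $q(x):=\E[e^{-x\varphi(\infty)}]$ for $x>0$. This function is continuous, non-increasing and strictly less than $1$. The bounded c\`adl\`ag martingale
\[
\E\big[e^{-\varphi(\infty)}\mid\G_t\big]=e^{-\varphi(t)}\,q\big(e^{\alpha\xi(t)}\big)
\]
converges a.s.\ to $e^{-\varphi(\infty)}$. On $\{\varphi(\infty)<\infty\}$ this forces $q(e^{\alpha\xi(t)})\to1$, hence $e^{\alpha\xi(t)}\to0$, that is, $c_{y\star L(t)}\to\infty$. As $c$ is bounded on compact sets, $X_y(t)\to\Delta$ when $t\uparrow\varphi_y(\infty)<\infty$. So $X_y$ is a.s.\ c\`adl\`ag in $\D\cup\{\Delta\}$, with $\zeta(X_y)=\varphi_y(\infty)$.

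\emph{Strong Markov property.} Let $\tau:=\varphi_y^{-1}$, with $\tau(t):=\infty$ for $t\ge\varphi_y(\infty)$. Each $\tau(t)$ is a $(\G_s)$-stopping time, and $X_y$ is adapted to $(\G_{\tau(t)})$. Let $S$ be a stopping time of $X_y$, let $B$ be an event prior to $S$, and put $R:=\tau(S)$. Then
\[
B\cap\{R<t\}=\bigcup_{r\in\mathbb Q_+}B\cap\{S<r\}\cap\{\tau(r)<t\}\ \in\ \G_t,
\]
so $R$ is a $(\G_t)$-stopping time and $B\in\G_R$. On $\{R<\infty\}=\{S<\zeta(X_y)\}$ we have $y\star L(R+\cdot)=X_y(S)\star\tilde L$, with $\tilde L$ a copy of $L$ independent of $\G_R$, and
\[
\varphi_y(R+t)=S+\int_0^t\frac{ds}{c_{X_y(S)\star\tilde L(s)}}.
\]
Thus $X_y(S+\cdot)$ is given by \eqref{build} with $(y,L)$ replaced by $(X_y(S),\tilde L)$. Its conditional law given the past up to $S$ is therefore $P_{X_y(S)}$. \qed

\section{Technical results}\label{tech}

Here $X$ is any process satisfying Definition \ref{def}, and $\Omega$, $\Gamma$, $\sigma_y$ are as at the start of Section \ref{good}. Recall that $\omega_n\to\omega$ in $\Omega$ if and only if there are increasing homeomorphisms $\ell_n$ of $[0,\infty)$ such that $\ell_n\to\mathrm{id}$ and $\omega_n\circ\ell_n\to\omega$ locally uniformly \cite[Section 3.5]{EK}.

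\begin{lemma}\label{cont}
Each $g\in\Gamma$ acts continuously on $\Omega$, and $y\mapsto P_y$ is weakly continuous.
\end{lemma}

\begin{proof}
For $g=(h,\lambda)$, use the time changes $\ell_n(\lambda\,\cdot)/\lambda$ and the uniform continuity of $h$ on $E_\Delta$. Now let $y_n\to y$ in $E$. If $x_n\to\Delta$ then $f_{y_n}(x_n)\to\Delta$, since a limit point $w\in E$ of this sequence would give the limit point $f_y^{-1}(w)\in E$ of $(x_n)$. So $f_{y_n}(x_n)\to f_y(x)$ whenever $x_n\to x$ in the compact space $E_\Delta$, which means that $f_{y_n}\to f_y$ uniformly. Taking $\ell_n(t)=c_yt/c_{y_n}$, we get $\sigma_{y_n}\omega\to\sigma_y\omega$ for every $\omega$. Hence $P_{y_n}=\sigma_{y_n}P_{y_0}\to P_y$.
\end{proof}

The last lemma is \cite[Lemma 7.1]{V}, and we use the same connectedness argument.

\begin{lemma}\label{supp}
If $E$ is connected, Assumption \ref{as2} implies Assumption \ref{as1}.
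\end{lemma}

\begin{proof}
Let $K:=\Supp(X_{y_0})$, so that $\Supp(X_z)=f_z(K)$ for all $z$. The set $W$ of paths with values in $K\cup\{\Delta\}$ is closed in $\Omega$, and $P_{y_0}(W)=1$ by right-continuity. By Lemma \ref{cont} and the portmanteau theorem, $F:=\{z\in E:\ P_z(W)=1\}$ is closed. By the Markov property, $X_{y_0}(t)\in F\cup\{\Delta\}$ a.s.\ for every $t$. So $K\subset F$, that is, $f_z(K)\subset K$ for all $z\in K$.

Assumption \ref{as2} says that $f_y(y_0)$ is interior to $f_y(K)$ for some $y$, so $y_0$ is interior to $K$. Every $z=f_z(y_0)$ in $K$ is then interior to $f_z(K)\subset K$. Thus $K$ is open, closed and non-empty, and $K=E$.
\end{proof}

\end{document}
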